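\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\sub}[1]{\medskip\noindent\textbf{#1}\ }
\newenvironment{claim}[1]{\medskip\noindent\textbf{#1}\ \itshape}{\par\medskip}

\title[Normal Cartan connections]{Normal Cartan connections for almost
Hermitian symmetric structures: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of \v Cap, Slov\'ak and
Sou\v cek on the existence and uniqueness of normal Cartan connections for
almost Hermitian symmetric structures with arbitrary torsion. The two
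cohomological vanishing results behind the theorem are proved directly,
without Kostant's theorem or the classification of the gradings. One follows
by evaluation on the highest root vector, the other because a commutator of
self-adjoint operators is skew-adjoint. We also express the connection by a
single curvature formula, valid for all the structures including the
exceptional ones.
\end{abstract}

\maketitle

Let $\g=\g_{-1}\oplus\g_0\oplus\g_1$ be a graded semisimple Lie algebra. The
main theorem of [\v Cap, Slov\'ak, Sou\v cek, 95], cited below as [CSS], says
that a first order structure with structure algebra $\g_0$ has a canonical
prolongation, and that the prolongation carries a unique normal Cartan
connection. For projective structures the prolongation is part of the data,
and $\mathfrak{sl}(2)$ is excluded. The torsion-free case is due to
[Ochiai, 70]. For more general constructions see [Tanaka, 79], [Morimoto, 93]
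and [\v Cap, Schichl, 00]. The most economical ones known to us are those of
[\v Cap, Slov\'ak, 09, Section 3.1] and [\v Cap, 17]; see also
[\v Cap, Wasilewicz, 24] for a recent treatment of the present case.

In these proofs the real difficulty is algebraic. One must know that the
first prolongation of $\g_0\subset\mathfrak{gl}(\g_{-1})$ is $\g_1$ and that
the second one is zero, that is, that the Spencer groups $H^{1,1}$ and
$H^{2,1}$ vanish. In [CSS] this is quoted from [Ochiai, 70, Propositions 7.1
and 7.3]. The standard modern argument uses the description of Lie algebra
cohomology in [Kostant, 61]. Our simplification is to replace this input by
the direct proofs of Lemmas 1.4 and 2.1, which need only textbook facts about
roots and highest weights. With them, the whole theorem is proved in sections
1 and 2. Section 3 is not needed for that proof. It replaces the case by case
computations of [CSS] by one computation.

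The geometric steps are condensed versions of known ones. We build the
prolongation as a trivial extension, as in [\v Cap, Slov\'ak, 09] and
[\v Cap, 17], and we deduce equivariance from pointwise uniqueness, as in
[CSS]. The adjointness in 1.2 is Kostant's. The decomposition in 1.3 is the
Peirce decomposition of Jordan theory, see [Loos, 75]. The study of
prolongations by means of weights goes back to [Kobayashi, Nagano, 64] and its
sequels, and evaluation on the cone of highest weight vectors is a special
case of the method of [Hwang, Mok, 05]. No result of these papers is used.

\section{The first prolongation}

\sub{1.1.} Let $\g=\g_{-1}\oplus\g_0\oplus\g_1$ be a real semisimple graded
Lie algebra with no nonzero ideal contained in $\g_0$. Put $V=\g_{-1}$ and
write $Av=[A,v]$ for $A\in\g_0$, $v\in V$. The grading is given by the
eigenvalues of $\ad E$ for an element $E\in\g_0$. The Killing form $(\ ,\ )$
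identifies $\g_1$ with $V^*$. The action of $\g_0$ on $V$ is faithful, since
its kernel is an ideal of $\g$.

Let $B_0$ be a Lie group with Lie algebra $\g_0$ whose adjoint action extends
to an action on $\g$ by graded automorphisms. Let $B=B_0\ltimes B_1$, where
$B_1=\exp\g_1$ is the vector group, and put $\Ad(\exp Z)=e^{\ad Z}$. The
parabolic subgroups considered in [CSS] have this form.

The simple ideals of $\g_\C$ are graded. We call such an ideal
\emph{projective} if it is $\mathfrak{sl}(n+1,\C)$, $n\ge1$, graded by an end
node of the Dynkin diagram, so that its degree zero part acts as
$\mathfrak{gl}(n,\C)$ on $\C^n$. In [CSS] the centre of $\g_0$ is
one-dimensional, so $\g_\C$ is simple. The algebraic statements below concern
kernels and images of linear maps, so we may complexify when proving them.

\sub{1.2.} Let $X_i$ and $Z^i$ be dual bases of $V$ and $\g_1$. For $j=0,1$
define $B_0$-equivariant maps
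$\partial\colon V^*\otimes\g_j\to\Lambda^2V^*\otimes\g_{j-1}$ and
$\partial^*$ in the opposite direction by
\[
\partial\psi(X,Y)=[X,\psi Y]-[Y,\psi X],\qquad
\partial^*\varphi(X)=\sum_i[Z^i,\varphi(X_i,X)],
\]
and put $\square=\partial^*\partial$.

In $\g_\C$, take a Cartan subalgebra containing $E$ and a compact conjugation
$x\mapsto\bar x$ which exchanges opposite root spaces. For the Hermitian inner
product $-(x,\bar y)$, the adjoint of $\ad x$ is $-\ad\bar x$. If the $X_i$
are orthonormal, then $Z^i=-\bar X_i$, so $\ad Z^i$ is the adjoint of
$\ad X_i$. Hence $\partial^*$ is the adjoint of $\partial$, and therefore
\begin{equation}\label{hodge}
\ker\square=\ker\partial,\qquad
\square\text{ restricts to an automorphism of }\im\partial^*.
\end{equation}

\sub{1.3. The highest root.} Suppose that $\g$ is complex and simple, and
order the roots so that those of $V$ are positive. Then exactly one simple
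root $\alpha$ belongs to $V$. The highest root $\mu$ also belongs to $V$, and
it contains $\alpha$ with coefficient one. Let $e$ be a root vector and $H$
the coroot of $\mu$. Let $\n$ be the sum of the negative root spaces in
$\g_0$. By the Poincar\'e--Birkhoff--Witt theorem $V=U(\n)e$. Thus $V$ is an
irreducible $\g_0$-module, and its lowest weight is $\alpha$.

Recall that $\beta(H)\in\{0,1\}$ for every positive root $\beta\ne\mu$, see
[Bourbaki, VI.1.8, Proposition 25]. So the eigenvalues of $H$ on $\g_0$ lie in
$\{-1,0,1\}$, and its eigenspaces $V_j$ in $V$ satisfy
\begin{equation}\label{peirce}
V=V_0\oplus V_1\oplus V_2,\qquad V_2=\C e,\qquad V_1=\n e,\qquad
\g_0e=V_1\oplus V_2 .
\end{equation}
Indeed, if $\beta$ is a root of $V_1$, then $\beta-\mu$ is a root of $\n$.
Conversely, $\n e$ has no component in $V_0$ or along $e$.

\begin{claim}{1.4. Lemma.}
If $\g_\C$ has no projective ideal, then $Z\mapsto\ad Z|_V$ is an isomorphism
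of $\g_1$ onto the kernel of $\partial$ in $V^*\otimes\g_0$.
\end{claim}

\begin{proof}
We work over $\C$. The kernel consists of the maps $\psi$ with
$\psi(v)w=\psi(w)v$, and it contains $\ad Z|_V$ by the Jacobi identity. Since
$(E,A)=-2\tr(A|_V)$ for $A\in\g_0$, we have $\tr([Z,v]|_V)=-\frac12(Z,v)$.
Hence the kernel is the direct sum of a copy of $\g_1$ and the submodule $N$
of those $\psi$ for which every $\psi(v)$ is trace-free on $V$. We must show
that $N=0$. If $v$ and $w$ lie in different simple ideals, then
$\psi(v)w=\psi(w)v$ lies in both and vanishes. So $\psi$ preserves the ideals,
and we may assume that $\g$ is simple.

Suppose that $\psi\in N$ is a nonzero lowest weight vector, so that
$\psi(Fv)=[F,\psi(v)]$ for $F\in\n$. As $V=U(\n)e$, the weight vector
$A=\psi(e)$ is nonzero. The identities $Av=\psi(v)e$ and
$AFe=\psi(Fe)e=[F,A]e$ give
\begin{equation}\label{key}
AV\subset V_1\oplus V_2,\qquad 2AFe=FAe\quad\text{for all }F\in\n.
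\end{equation}
Now $[H,A]=dA$ with $d\in\{1,0,-1\}$, and $AV_j\subset V_{j+d}$.

If $d=1$, then $Ae=0$ and $A$ is a root vector of a positive root which is not
orthogonal to $\mu$. For a root vector $F\in\n$ of the opposite root we get
$AFe=[A,F]e\ne0$, contrary to \eqref{key}.

If $d=0$, then $Ae=ce$ for some $c$. By \eqref{key}, $A$ vanishes on $V_0$ and
acts by $c/2$ on $V_1=\n e$. Its trace is zero, so $c=0$ and $A=0$, a
contradiction.

If $d=-1$, then $A$ vanishes on $V_0$, and by \eqref{key} also on $V_1$. Thus
$Ae\ne0$, while $FAe=2AFe=0$ for all $F\in\n$. So the lowest weight vector of
$V$ lies in $V_1$, that is, $\alpha(H)=1$. Since $\mu(H)=2$ and $\alpha$ has
coefficient one in $\mu$, there is another simple root $\beta$ with
$\beta(H)\ge1$. The sum of the simple roots on the path from $\alpha$ to
$\beta$ in the Dynkin diagram is a root. Its value on $H$ is at least $2$, so
it equals $\mu$. Therefore the diagram is this path, and no root has a
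coefficient greater than one, which rules out multiple edges. Hence $\g$ is
projective, a contradiction.
\end{proof}

\sub{1.5. The structures.} A \emph{$B_0$-structure} is a principal
$B_0$-bundle $P_0\to M$ with an equivariant form
$\theta_{-1}\in\Omega^1(P_0,V)$ whose kernel is the vertical bundle. By means
of $\theta_{-1}$ we regard horizontal forms as functions whose values are
alternating maps on $V$. Fundamental vector fields are denoted by $\zeta$, and
$[\eta,\eta'](\xi,\xi')=[\eta(\xi),\eta'(\xi')]-[\eta(\xi'),\eta'(\xi)]$ for
one-forms $\eta,\eta'$.

A \emph{connection at} $x\in P_0$ is a linear map
$\tau\colon T_xP_0\to\g_0$ with $\tau(\zeta_A)=A$. Its torsion
$t_\tau=d\theta_{-1}+[\tau,\theta_{-1}]$ is horizontal, by the equivariance of
$\theta_{-1}$. The connections at $x$ are the maps $\tau+\psi\theta_{-1}$ with
$\psi\in V^*\otimes\g_0$, and
\begin{equation}\label{torsion}
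t_{\tau+\psi\theta_{-1}}=t_\tau+\partial\psi .
\end{equation}
We call $\tau$ \emph{harmonic} if $\partial^*t_\tau=0$.

A \emph{$B$-structure over} $P_0$ is a principal $B$-bundle $P\to M$ with
$P/B_1=P_0$, together with a $B$-equivariant one-form
$\theta=\theta_{-1}+\theta_0$ with values in $\g/\g_1\cong V\oplus\g_0$. Here
$\theta_{-1}$ is required to be the pullback of the form on $P_0$, and
$\theta(\zeta_{A+Z})=A$ for $A\in\g_0$, $Z\in\g_1$. At a point $u\in P$ over
$x$, the form $\theta_0$ descends to a connection $\tau_u$ at $x$.
Equivariance gives
\begin{equation}\label{fibre}
\tau_{u\exp Z}=\tau_u-[Z,\theta_{-1}].
\end{equation}
The torsion $T=d\theta_{-1}+[\theta_0,\theta_{-1}]$ has the value $t_{\tau_u}$
at $u$. The $B$-structure is \emph{harmonic} if $\partial^*T=0$.

\begin{claim}{1.6. Proposition.}
There is a harmonic $B$-structure $P$ over every $B_0$-structure $P_0$. If
$\g_\C$ has no projective ideal, then $u\mapsto\tau_u$ identifies $P$ with the
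bundle of all harmonic connections at points of $P_0$, and $P$ is unique up to
a unique isomorphism over $P_0$.
\end{claim}

\begin{proof}
Take any principal connection on $P_0$, with torsion $t$. By \eqref{hodge}
there is a unique function $\psi\colon P_0\to\im\partial^*$ with
$\square\psi=-\partial^*t$, and it is smooth and equivariant. Adding
$\psi\theta_{-1}$ gives a harmonic principal connection $\gamma$, by
\eqref{torsion}. Write the points of $P=P_0\times_{B_0}B$ as $x\exp Z$ and put
\[
\theta=\theta_{-1}+\gamma-[Z,\theta_{-1}].
\]
This form is equivariant under $B_0$ and $B_1$ and defines a $B$-structure.
Its torsion is that of $\gamma$, because $\partial(\ad Z|_V)=0$.

Now suppose that there is no projective ideal, and let $P$ be any harmonic
$B$-structure. By \eqref{torsion}, \eqref{hodge} and Lemma 1.4, the harmonic
connections at $x$ are the maps $\gamma_x-[Z,\theta_{-1}]$, each for exactly
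one $Z\in\g_1$. By \eqref{fibre}, the smooth map $u\mapsto\tau_u$ is an affine
bijection on each fibre, hence a diffeomorphism of $P$ onto the bundle of
these connections. Under this identification $\theta$ is the tautological
form, and the action of $B$ is determined by the equivariance of $\theta$.
Finally, any isomorphism over $P_0$ which preserves $\theta$ preserves
$\tau_u$, so it is unique.
\end{proof}

Replacing $\tau$ by the frame $(\theta_{-1}+\tau)^{-1}$ turns this bundle into
the prolongation defined in [CSS, 1.4--1.6]. Its $B_0$-equivariant sections
are exactly the harmonic principal connections on $P_0$.

\sub{1.7. The projective case.} Here $P_0$ does not determine $P$, and a
harmonic $B$-structure is itself the geometric datum, as in [CSS, 1.9]. The
next section applies to it as soon as $\dim M\ge2$.

\section{The normal Cartan connection}

We identify $\Gamma\in V^*\otimes\g_1$ with the bilinear form
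$\Gamma(X,Y)=(\Gamma X,Y)$ on $V$.

\begin{claim}{2.1. Lemma.}
If $\g_\C$ has no ideal isomorphic to $\mathfrak{sl}(2,\C)$, then $\partial$
is injective on $V^*\otimes\g_1$. Hence $\square$ is invertible on this space.
\end{claim}

\begin{proof}
Pairing the equation $[X,\Gamma Y]=[Y,\Gamma X]$ with $A\in\g_0$ gives
$\Gamma(Y,AX)=\Gamma(X,AY)$. Taking $A=E$ shows that $\Gamma$ is symmetric, so
every $A\in\g_0$ is self-adjoint for $\Gamma$. A commutator of two elements of
$\g_0$ is then both self-adjoint and skew-adjoint. Hence
$\Gamma([\g_0,\g_0]V,V)=0$. In a complex simple ideal of rank at least two,
the degree zero part is nonabelian and acts faithfully and irreducibly on the
degree $-1$ part. Thus $[\g_0,\g_0]V=V$ and $\Gamma=0$. The last assertion
follows from \eqref{hodge}.
\end{proof}

\sub{2.2.} Let $(P,\theta)$ be a $B$-structure. A \emph{lift} at $u\in P$ is a
linear map $\eta\colon T_uP\to\g$ with $\eta\equiv\theta\bmod\g_1$ and
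$\eta(\zeta_W)=W$ for all $W\in\g_0\oplus\g_1$. Every lift is an isomorphism.
An \emph{admissible Cartan connection} is a smooth field of lifts $\omega$
with $(r^b)^*\omega=\Ad(b^{-1})\omega$ for all $b\in B$.

For a lift $\eta$, consider the two-form
\[
K(\eta)=d\theta+\tfrac12[\eta,\eta]\ \bmod\g_1
\]
at $u$. It is horizontal, since the equivariance of $\theta$ gives
$i_{\zeta_W}d\theta\equiv-[W,\eta]\bmod\g_1$. Its $V$-component is $T$, and
its $\g_0$-component is
\[
\kappa_0(\eta)=d\theta_0+\tfrac12[\theta_0,\theta_0]+[\theta_{-1},\eta_1].
\]
For an admissible Cartan connection, $K(\omega)$ is the curvature modulo
$\g_1$. The connection is \emph{normal} if $\partial^*T=0$ and
$\partial^*\kappa_0(\omega)=0$.

\begin{claim}{2.3. Theorem.}
Suppose that $\g_\C$ has no ideal isomorphic to $\mathfrak{sl}(2,\C)$.

\textup{(i)} At each point $u$ of a harmonic $B$-structure there is exactly
one lift $\omega_u$ with $\partial^*\kappa_0(\omega_u)=0$. These lifts form an
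admissible Cartan connection, which is therefore the unique normal one.

\textup{(ii)} If $\g_\C$ has no projective ideal, then every $B_0$-structure
$P_0$ underlies a principal $B$-bundle with a normal Cartan connection. This
pair is unique up to a unique isomorphism over $P_0$.
\end{claim}

\begin{proof}
Adding to $\theta$ the $\g_1$-component of any principal connection on $P$
gives a smooth field of lifts $\eta$. The lifts at $u$ are the maps
$\eta+\Gamma\theta_{-1}$ with $\Gamma\in V^*\otimes\g_1$, and
\[
\kappa_0(\eta+\Gamma\theta_{-1})=\kappa_0(\eta)+\partial\Gamma.
\]
By Lemma 2.1, the condition in (i) has the unique solution
\[
\omega=\eta-\bigl(\square^{-1}\partial^*\kappa_0(\eta)\bigr)\theta_{-1},
\]
and this is smooth.

For $b\in B$, the map $\eta'=\Ad(b)\circ\omega_{ub}\circ Tr^b$ is a lift at
$u$, and $K(\eta')=\Ad(b)(r^b)^*K(\omega_{ub})$. If $b\in B_0$, then
$\partial^*\kappa_0(\eta')=0$ by the equivariance of $\partial^*$. If
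$b=\exp Z$, then
\[
\kappa_0(\eta')=\kappa_0(\omega_{ub})+[Z,T(ub)],
\]
and $\partial^*[Z,T]=[Z,\partial^*T]=0$ because $\g_1$ is abelian. In both
cases uniqueness gives $\eta'=\omega_u$. So $\omega$ is equivariant, which
proves (i).

A normal Cartan connection over $P_0$, reduced modulo $\g_1$, is a harmonic
$B$-structure. Hence (ii) follows from (i) and Proposition 1.6.
\end{proof}

In terms of the frame $\Phi=\eta^{-1}$ we have
$\kappa_0(\eta)(X,Y)=d\theta_0(\Phi X,\Phi Y)$. So part (i) is precisely
[CSS, Theorem 2.3], with the projective structures included.

\section{One formula for the deformation tensor}

In this section $\g_\C$ is simple and different from $\mathfrak{sl}(2,\C)$. We
rescale $(\ ,\ )$ so that $(\mu,\mu)=2$, which does not affect normality.

\sub{3.1. The deformation tensor.} Let $\sigma$ be a $B_0$-equivariant section
of a harmonic $B$-structure $P\to P_0$. Let $\gamma=\sigma^*\theta_0$ be the
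corresponding harmonic connection and $R$ its curvature. By equivariance, the
normal Cartan connection is determined by
\[
\sigma^*\omega=\theta_{-1}+\gamma-\Gamma\theta_{-1},
\]
where $\Gamma\colon P_0\to V^*\otimes\g_1$ is the \emph{deformation tensor}.
We have $\sigma^*\kappa_0=R-\partial\Gamma$, and
\[
(\partial^*R)(X,Y)=\sum_i\bigl(Z^i,R(X_i,X)Y\bigr)=\Ric(X,Y).
\]
So normality is the familiar equation $\square\Gamma=\Ric$, see for instance
[\v Cap, Mettler, 23].

Write $V^*\otimes V^*=\Lambda^2V^*\oplus S'\oplus S''$. Here
$S'\subset S^2V^*$ is the irreducible component of lowest weight $-2\mu$, and
$S''$ is its invariant complement in $S^2V^*$. In the notation of 1.3, put
\[
h=2+\dim V_1,\qquad a=\sum_{\beta'\text{ a root of }V_1}(\beta',\beta),
\]
where $\beta$ is any root of $V_0$. If $V_0=0$, put $a=0$. The choice of
$\beta$ is immaterial. Indeed, the centralizer $\mathfrak l$ of $H$ in $\g_0$
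acts irreducibly on the extreme eigenspace $V_0$, by the
Poincar\'e--Birkhoff--Witt theorem, and $\sum\beta'$ is a character of
$\mathfrak l$, hence dual to a central element. Also $a\ge0$, since a sum of
two roots of $V$ is never a root. The numbers $h$ and $a$ are the genus and
the characteristic multiplicity of Jordan theory, see [Faraut, Kor\'anyi, 90].

\begin{claim}{3.2. Lemma.}
The operator $\square$ acts on $\Lambda^2V^*$, $S'$ and $S''$ by the scalars
$h$, $h-2$ and $h+a$, respectively.
\end{claim}

\begin{proof}
We work over $\C$. Let $f$ be the root vector of $-\mu$ with $(e,f)=1$, so
that $[e,f]=H$. By Schur's lemma, $\tr([Y,Z]|_V)$ is a fixed multiple of
$(Y,Z)$ for $Y\in V$, $Z\in\g_1$. Evaluation on $e,f$ shows that the factor is
$h$. The expression $([[X,Z],Y],W)=([X,Z],[Y,W])$ is symmetric in $X,Y\in V$
by the Jacobi identity, and hence also in $Z,W\in\g_1$. Therefore
\begin{align*}
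(\square\Gamma)(X,Y)
&=\sum_i\bigl(Z^i,[[X_i,\Gamma X],Y]\bigr)
 -\sum_i\bigl(Z^i,[[X,\Gamma X_i],Y]\bigr)\\
&=h\,\Gamma(X,Y)-(C\Gamma)(X,Y),
\end{align*}
where $(C\Gamma)(X,Y)=\sum_i\Gamma(X_i,[[X,Z^i],Y])$. By the same symmetries,
$C$ has values in $S^2V^*$ and vanishes on $\Lambda^2V^*$.

Let $q\in S^2V^*$ be a lowest weight vector, so that $q(Fv,w)=-q(v,Fw)$ for
$F\in\n$. Then $q$ is determined by $q(e,\cdot)$, and $q(e,Fe)=0$ by symmetry.
Thus $q(e,\cdot)$ is supported on a single root space $\C v$, where either
$v=e$ or $v\in V_0$. The first alternative means that $q\in S'$. The form $Cq$
is annihilated by $\n$ and has the same weight as $q$. So it is a multiple of
$q$, and the factor can be read off on the pair $(e,v)$.

Take the $X_i$ to be root vectors, with roots $\beta_i$ and including $e$, and
put $U_i=[e,Z^i]$. Then
\[
(Cq)(e,v)=\sum_iq(X_i,U_iv).
\]
If $v=e$, only $X_i=e$ contributes, and the sum is $q(e,He)=2q(e,e)$.

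Let $v\in V_0$ have the root $\beta$. The term with $X_i=e$ vanishes since
$Hv=0$. For $X_i\in V_0$ we have $U_i=0$, since $H$ has no eigenvalue $2$ on
$\g_0$. For $X_i\in V_1$, write $X_i=F_ie$ with $F_i\in\n$ a root vector of
$\beta_i-\mu$. Then $F_iv=0$ and $(F_i,U_i)=(X_i,Z^i)=1$, so
\[
q(X_i,U_iv)=-q(e,[F_i,U_i]v)=-(\beta_i-\mu,\beta)\,q(e,v)
=-(\beta_i,\beta)\,q(e,v).
\]
Summing gives $Cq=-aq$.
\end{proof}

In particular, $S'$ and $S''$ are eigenspaces of a real operator, so they are
defined over $\R$. Combining the lemma with 3.1, we obtain the following.

\begin{claim}{3.3. Theorem.}
Let $\Ric=\Ric_{\mathrm{alt}}+\Ric'+\Ric''$ be the decomposition of the Ricci
tensor of $\gamma$ according to $\Lambda^2V^*\oplus S'\oplus S''$. Then the
normal Cartan connection is given by the deformation tensor
\[
\Gamma=\frac{\Ric_{\mathrm{alt}}}{h}+\frac{\Ric'}{h-2}+\frac{\Ric''}{h+a}.
\]
\end{claim}

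\sub{3.4. The individual structures.} Counting roots gives the following
values. The exponents in the last column refer to the duals of the standard
representations.

\begin{center}
\begin{tabular}{lllll}
structure & $V$ & $h$ & $a$ & components\\ \hline
projective, $q\ge2$ & $\R^q$ & $q+1$ & $0$ & $S''=0$\\
conformal, $m\ge3$ & $\R^m$ & $m$ & $m-2$ & $S''=$ pure trace\\
Grassmannian, $p,q\ge2$ & $\R^{p*}\otimes\R^q$ & $p+q$ & $2$
 & $S''=\Lambda^2\otimes\Lambda^2$\\
Lagrangian, $m\ge2$ & $S^2\R^m$ & $m+1$ & $1$ & $S'=S^4$\\
spinorial, $m\ge4$ & $\Lambda^2\R^m$ & $2m-2$ & $4$ & $S''=\Lambda^4$\\
$E_6$ & $\R^{16}$ & $12$ & $6$ & $\dim S''=10$\\
$E_7$ & $\R^{27}$ & $18$ & $8$ & $\dim S''=27$
\end{tabular}
\end{center}

The spinorial case $m=3$ is the projective case $q=3$. Other real forms have
the same constants as their complexifications.

For the Levi-Civita connection of a metric $g$ with scalar curvature $s$, the
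theorem gives the Schouten tensor
$\frac1{m-2}\bigl(\Ric-\frac{s}{2(m-1)}g\bigr)$. The denominators $(p+q)^2-4$,
$m(m+1)-2$ and $m(m-1)-2$ found in [CSS, 3.7, 3.10, 3.12] are the products
$(h-2)(h+a)$, the last one up to a factor $4$. When $\Ric$ is not symmetric,
the coefficients printed in 3.9, 3.10 and 3.12 of the 1995 preprint do not
appear to give the factor $1/h$ on the skew part, and Theorem 3.3 should be
used in their place.

\section*{References}

\begingroup\small\parindent0pt\parskip3pt

[Bourbaki] N. Bourbaki, \emph{Lie Groups and Lie Algebras, Chapters 4--6},
Springer, 2002.

[\v Cap, 17] A. \v Cap, \emph{On canonical Cartan connections associated to
filtered G-structures}, arXiv:1707.05627.

[\v Cap, Mettler, 23] A. \v Cap, T. Mettler, \emph{Induced almost
para-K\"ahler Einstein metrics on cotangent bundles}, arXiv:2301.03217.

[\v Cap, Schichl, 00] A. \v Cap, H. Schichl, \emph{Parabolic geometries and
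canonical Cartan connections}, Hokkaido Math. J. 29 (2000), 453--505.

[\v Cap, Slov\'ak, 09] A. \v Cap, J. Slov\'ak, \emph{Parabolic Geometries I:
Background and General Theory}, Math. Surveys Monogr. 154, Amer. Math. Soc.,
2009.

[\v Cap, Slov\'ak, Sou\v cek, 95] A. \v Cap, J. Slov\'ak, V. Sou\v cek,
\emph{Invariant operators on manifolds with almost Hermitian symmetric
structures, II. Normal Cartan connections}, arXiv:dg-ga/9503004.

[\v Cap, Wasilewicz, 24] A. \v Cap, M. A. Wasilewicz, \emph{Partial
AHS-structures, their Cartan description and partial BGG sequences},
arXiv:2410.10410.

[Faraut, Kor\'anyi, 90] J. Faraut, A. Kor\'anyi, \emph{Function spaces and
reproducing kernels on bounded symmetric domains}, J. Funct. Anal. 88 (1990),
64--89.

[Hwang, Mok, 05] J.-M. Hwang, N. Mok, \emph{Prolongations of infinitesimal
linear automorphisms of projective varieties and rigidity of rational
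homogeneous spaces of Picard number 1 under K\"ahler deformation}, Invent.
Math. 160 (2005), 591--645.

[Kobayashi, Nagano, 64] S. Kobayashi, T. Nagano, \emph{On filtered Lie
algebras and geometric structures I}, J. Math. Mech. 13 (1964), 875--907.

[Kostant, 61] B. Kostant, \emph{Lie algebra cohomology and the generalized
Borel--Weil theorem}, Ann. of Math. 74 (1961), 329--387.

[Loos, 75] O. Loos, \emph{Jordan Pairs}, Lecture Notes in Math. 460, Springer,
1975.

[Morimoto, 93] T. Morimoto, \emph{Geometric structures on filtered manifolds},
Hokkaido Math. J. 22 (1993), 263--347.

[Ochiai, 70] T. Ochiai, \emph{Geometry associated with semisimple flat
homogeneous spaces}, Trans. Amer. Math. Soc. 152 (1970), 159--193.

[Tanaka, 79] N. Tanaka, \emph{On the equivalence problems associated with
simple graded Lie algebras}, Hokkaido Math. J. 8 (1979), 23--84.

\endgroup

\end{document}
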